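\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Spin}{{\rm Spin}}

\title{Integrability of the infinitesimal deformations of the
associative submanifold $A_3$ in the 7-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lotay's homogeneous associative submanifold $A_3$ of the round 7-sphere
has a 34-dimensional space of infinitesimal associative deformations.
Kawai proved that they are unobstructed to second order
by evaluating the quadratic obstruction.

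We give a short proof in which no obstruction is computed:
we write down a 34-parameter family of associative submanifolds through $A_3$.
It follows moreover that every infinitesimal deformation of $A_3$
comes from an actual one.
\end{abstract}

\section{Introduction}

A 3-dimensional submanifold of $S^7$ is associative when its cone is a
Cayley submanifold of $\R^8$. Its deformations are governed by an elliptic
operator $D$ of index 0, so there is no general reason for an element of
$\ker D$ to be tangent to a family of associative submanifolds.

The homogeneous examples were classified by Lotay \cite{Lotay}.
One of them, an orbit $A_3$ of the irreducible action of $\SU(2)$ on $\C^4$,
does not come from complex, Legendrian or nearly K\"ahler geometry in $S^6$.
Kawai \cite{K1} found that $\dim \ker D = 34$ for $A_3$.
The action of $\Spin(7)$ accounts for only 17 of these dimensions,
and in \cite{K2} he proved the following.

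\begin{theorem}[{\cite[Theorem 1.1]{K2}}] \label{thm:second}
Every infinitesimal associative deformation of $A_3 \subset S^7$
is unobstructed to second order.
\end{theorem}

The proof in \cite{K2} derives a formula for the second derivative of the
deformation map, evaluates it on $A_3$, and pairs the result with $\ker D$.
The resulting integrals are shown to cancel by means of explicit
Clebsch--Gordan coefficients. Whether the deformations actually exist is left
open there. In this paper we obtain Theorem \ref{thm:second} as an immediate
consequence of a stronger statement, whose proof needs none of these steps.

\begin{theorem} \label{thm:family}
There is a smooth family of associative embeddings $A_3 \rightarrow S^7$,
parametrized by a neighborhood of $0$ in $\R^{34}$ and equal to the inclusion
at $0$, whose normal variations at $0$ are exactly the elements of $\ker D$.
\end{theorem}

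The family is given by the closed formula (\ref{eq:family}).
Its members are associative because each tangent plane of their cones is
complex for some complex structure compatible with the $\Spin(7)$-structure.
The rest is a dimension count. Besides basic facts on $\Spin(7)$ and
$\SU(2)$, we quote only the general formula (\ref{eq:D}) for $D$.
In particular, we reprove the bound $\dim \ker D \leq 34$ of \cite{K1}.

\begin{remark}
The construction draws on earlier ideas, although our proof does not use the
corresponding results. Fox \cite{Fox} described Cayley cones ruled by 2-planes
by a minimal surface in $S^6$ together with a holomorphic line subbundle of a
rank 2 bundle. Our cones are of this kind: in (\ref{eq:family}), $\xi$ moves
the surface and $s$ moves the subbundle. The step from $f_0$ to $h$ in that
formula is the Gauss transform \cite{EW}, which also underlies Xu's
correspondence \cite{Xu} between contact curves and null-torsion curves in
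$\C P^3$. Kawai integrated the deformations of other homogeneous examples
by complex group actions, in the round sphere \cite{K1} and, using Xu's
correspondence, in the squashed sphere \cite{Ksq}.
Ball and Madnick \cite{BM} twist rulings by holomorphic data in squashed
3-Sasakian manifolds. For minimal 2-spheres in $\C P^n$,
Cui and Huang \cite{CH} integrate Jacobi fields by deforming a holomorphic
curve and comparing dimensions.
\end{remark}

The paper is arranged as follows.
Section 2 contains the linear algebra, including a criterion for a plane to be
Cayley. Section 3 recalls the deformation problem.
In Section 4 we bound $\dim \ker D$ for $A_3$, construct the family and
prove both theorems. The appendix lists the facts we use about $\SU(2)$.

\medskip
\noindent{\bf Notation}:
We write $(\cdot,\cdot)$ for the complex \emph{bilinear} extension of the
Euclidean inner product to $\R^8 \otimes \C$, and $|x|^2 = (x,\bar x)$.
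Forms are also extended complex multilinearly.
A 2-vector is regarded as an element of $\mathfrak{so}(8,\C)$ by
$(x \wedge y) v = (x,v) y - (y,v) x$.

\section{$\Spin(7)$ geometry}

The following definition and the facts stated after it are standard;
see \cite{HL} and \cite[Sections 2--4]{Lotay}.

\begin{definition}
Let $z_0, \dots, z_3$ be the coordinates of $\C^4 \cong \R^8$, and set
\[
\omega_0 = \frac{i}{2} \sum_k dz_k \wedge d\bar z_k, \qquad
\Omega_0 = dz_0 \wedge dz_1 \wedge dz_2 \wedge dz_3, \qquad
\Phi_0 = \frac12 \omega_0^2 + {\rm Re}\, \Omega_0 .
\]
The stabilizer of $\Phi_0$ is $\Spin(7)$.
A 4-plane is {\bf Cayley} if $\Phi_0$ restricts to its volume form for one of
its orientations. A 3-submanifold of $S^7$ is {\bf associative} if the tangent
planes of its cone are Cayley. On $T_p S^7$ we define $\times$ and $\chi$ by
\[
(x \times y, z) = \Phi_0 (p,x,y,z), \qquad
(\chi(x,y,z), v) = \Phi_0 (x,y,z,v).
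\]
\end{definition}

A 3-submanifold is associative exactly when $\chi$ vanishes on it.
Complex 2-planes in $\C^4$ are Cayley.
The group $\Spin(7)$ contains $\SU(4)$ and is transitive on orthonormal pairs
in $\R^8$.

Put $a_k = \sqrt2\, \partial / \partial z_k$, so that
$(a_k,a_l) = 0$, $(a_k, \bar a_l) = \delta_{kl}$ and
$\Phi_0 (a_0,a_1,a_2,a_3) = 2$.
The Lie algebra $\g = \mathfrak{spin}(7) \otimes \C$ is the $(-1)$-eigenspace
of $\sigma \mapsto * (\Phi_0 \wedge \sigma)$.
For an even permutation $(j,k,l,m)$ of $(0,1,2,3)$, this operator sends
$a_j \wedge a_k$ to $a_j \wedge a_k + 2 \bar a_l \wedge \bar a_m$. Hence
\begin{align} \label{eq:g}
\g = \mathfrak{sl}(4,\C) \oplus
{\rm span} \{ a_j \wedge a_k - \bar a_l \wedge \bar a_m ;\
(j,k,l,m) \mbox{ even} \},
\end{align}
where $\mathfrak{sl}(4,\C)$ consists of the trace-free combinations of the
$a_k \wedge \bar a_l$.

We call $(\gamma a_0, \dots, \gamma a_3)$, for $\gamma \in \Spin(7)$, an
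{\bf adapted frame}. Its span is the $(1,0)$-space of a complex structure $J$,
and all the formulas above hold in this frame. In particular
$\Phi_0 = \frac12 \omega^2 + {\rm Re}\, \Omega$, where
$\omega = (J \cdot, \cdot)$ and $\Omega$ has type $(4,0)$.

\begin{lemma} \label{lem:Cayley}
Let $f \in \R^8 \otimes \C$ be nonzero with $(f,f) = 0$, and set
\[
\Lambda_f = \C \bar f \oplus
\{ x \in \R^8 \otimes \C ;\ f \wedge x \in \g,\ (x, \bar f) = 0 \}.
\]
If the complexification of a 4-plane in $\R^8$ is spanned by
$x,y,\bar x,\bar y$ with $x,y \in \Lambda_f$, then the plane is Cayley.
\end{lemma}

\begin{proof}
The real and imaginary parts of $f$ are orthogonal and have equal length.
After rescaling $f$ and applying an element of $\Spin(7)$, we may take
$f = \bar a_0$. By (\ref{eq:g}), $\bar a_0 \wedge x \in \g$ if and only if
$x \in {\rm span} \{ \bar a_0, a_1, a_2, a_3 \}$.
So $\Lambda_f = {\rm span} \{ a_0, a_1, a_2, a_3 \}$, and the plane is a complex
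subspace of $\C^4$.
\end{proof}

\section{Deformations of associative submanifolds}

Let $L \subset S^7$ be a compact associative submanifold with normal bundle
$\nu$, and let $e_1,e_2,e_3$ be a local oriented orthonormal frame of $TL$.
For a small $V \in C^\infty(L,\nu)$, write $\exp_V (p) = \exp_p (V_p)$.
The deformation map $F(V) \in C^\infty(L,\nu)$ of \cite{K2} is obtained by
transporting $(\exp_V^* \chi)(e_1,e_2,e_3)$ back to $L$ along the normal
geodesics and projecting to $\nu$.
It is a smooth function of the 1-jet of $V$, and it vanishes when
$\exp_V(L)$ is associative. Its linearization $D = (dF)_0$ is
\begin{align} \label{eq:D}
DV = V + \sum_{j=1}^3 e_j \times \nabla^\perp_{e_j} V ,
\end{align}
where $\nabla^\perp$ is the normal connection
(\cite[Section 5]{McLean}, \cite[Theorem 2.1]{Gayet},
\cite[Proposition 3.2]{K1}).

\begin{definition}[\cite{K2}]
The {\bf infinitesimal associative deformations} of $L$ are the elements of
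$\ker D$. We call $V \in \ker D$ {\bf unobstructed to second order} if, for some
$W \in C^\infty(L,\nu)$, the second derivative of
$F(tV + \frac12 t^2 W)$ vanishes at $t=0$.
\end{definition}

\begin{lemma} \label{lem:family implies}
Let $\iota_t : L \rightarrow S^7$ be a smooth family of associative embeddings,
with $\iota_0$ the inclusion. Then the normal part $V$ of
$\frac{d}{dt} \iota_t |_{t=0}$ lies in $\ker D$ and is unobstructed to second
order.
\end{lemma}

\begin{proof}
For small $t$ we have $\iota_t(L) = \exp_{V(t)}(L)$, where $V(t)$ is a smooth
family of normal fields with $V(0) = 0$ and $V'(0) = V$.
Since $F(V(t)) = 0$, we get $DV = 0$ and
$F(tV + \frac12 t^2 V''(0)) = O(t^3)$.
\end{proof}

\section{The associative submanifold $A_3$}

Let $H, E_+, E_-$ be the standard basis of $\mathfrak{su}(2) \otimes \C$
(Appendix \ref{sec:app}).
The irreducible representation $\SU(2) \rightarrow \SU(4)$ of \cite{K2} is
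determined by
\begin{align} \label{eq:rep}
H a_k = (3-2k) a_k, \qquad E_+ a_k = c_k a_{k-1}, \qquad
E_- a_k = c_{k+1} a_{k+1},
\end{align}
where $(c_0, \dots, c_4) = (0, \sqrt3, 2, \sqrt3, 0)$.
The submanifold $A_3$ is the orbit of $p_0 = (0,1,i,0)/\sqrt2 \in \C^4$.
The orbit is free, and we identify it with $\SU(2)$ by $g \mapsto g p_0$.
Elements $Z \in \mathfrak{su}(2) \otimes \C$ also act on functions, as left
invariant vector fields, so that $Z(gx) = gZx$ for a fixed vector $x$.
For vectors and functions alike,
\begin{align} \label{eq:conj}
H \bar x = - \overline{Hx}, \qquad E_\pm \bar x = - \overline{E_\mp x}.
\end{align}

We shall work with the vectors
\[
u_k = \frac{1}{\sqrt2} \left( a_k + (-1)^k i\, \bar a_{3-k} \right),
\qquad 0 \leq k \leq 3 .
\]
By (\ref{eq:conj}) they satisfy the same equations (\ref{eq:rep}) as the $a_k$,
and $p_0 = (u_1 + \bar u_1)/\sqrt2$.

\begin{lemma} \label{lem:frame}
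The frame $(-i \bar u_3, u_1, u_2, i \bar u_0)$ is adapted. Consequently
$(u_k,u_l) = 0$, $(u_k, \bar u_l) = \delta_{kl}$, and $\g$ contains
$u_0 \wedge u_1$, $u_0 \wedge u_2$ and $u_0 \wedge \bar u_3$.
\end{lemma}

\begin{proof}
The element
$\kappa = i (a_0 \wedge a_3 + a_1 \wedge a_2
- \bar a_0 \wedge \bar a_3 - \bar a_1 \wedge \bar a_2)$
is real and lies in $\g$. It sends $(a_0,a_1,a_2,a_3)$ to
$(-i \bar a_3, -i \bar a_2, i \bar a_1, i \bar a_0)$, so $\kappa^2 = -1$.
Thus $e^{\pi \kappa/4} = (1 + \kappa)/\sqrt2$ belongs to $\Spin(7)$,
and it sends $(a_0,a_1,a_2,a_3)$ to the given frame.
In this frame, the three 2-vectors are off-diagonal elements of
$\mathfrak{sl}(4,\C)$.
\end{proof}

Let $J$ be the complex structure of this frame, and set
\[
\tau = \sqrt2\, E_- p_0 = 2 u_2 - \sqrt3\, \bar u_0, \qquad
\eta = \sqrt3\, u_2 + 2 \bar u_0 .
\]
The vectors $u_1, \tau, \eta, \bar u_3$ form a Hermitian orthogonal basis of
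the $(1,0)$-space of $J$, with $|\tau|^2 = |\eta|^2 = 7$.
The complexified tangent space of the cone over $A_3$ at $p_0$ is spanned by
$u_1, \tau$ and their conjugates, and the normal space by $\eta, \bar u_3$ and
their conjugates. Since $\tau \wedge \eta = 7 u_2 \wedge \bar u_0$,
Lemma \ref{lem:frame} gives
\begin{align} \label{eq:14}
\Phi_0 (u_1, \tau, \eta, \bar u_3) = -14 .
\end{align}
A normal field $V : \SU(2) \rightarrow \R^8$ is determined by the two complex
functions
\[
\alpha = (V, g u_3), \qquad \beta = (V, g \eta).
\]

\subsection{Infinitesimal deformations of $A_3$}

The results of this subsection are due to Kawai \cite[Section 6.3.3]{K1}.
We include a short derivation.

\begin{lemma} \label{lem:system}
If $DV = 0$, then
$(H+4) \beta = 2 E_+ \alpha$ and $(7H+8) \alpha = -2 E_- \beta$.
\end{lemma}

\begin{proof}
By invariance it is enough to compute at $g=1$.
Take $e_3 = J p_0 = iH p_0$. Then
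$e_1 \otimes e_1 + e_2 \otimes e_2
= (\tau \otimes \bar\tau + \bar\tau \otimes \tau)/7$,
and $\bar\tau = -\sqrt2 E_+ p_0$.
For $y = \eta$ or $\bar u_3$, formula (\ref{eq:D}) reads
\begin{align*}
(DV,y) ={}& (V,y) + i\, \Phi_0 (p_0, J p_0, (HV)^\perp, y) \\
&- \tfrac{\sqrt2}{7} \Phi_0 (p_0, \tau, (E_+ V)^\perp, y)
+ \tfrac{\sqrt2}{7} \Phi_0 (p_0, \bar\tau, (E_- V)^\perp, y).
\end{align*}
Write $\Phi_0 = \frac12 \omega^2 + {\rm Re}\, \Omega$.
Only $\omega^2$ contributes to the second term, which is
$i \omega ((HV)^\perp, y) = (HV,y)$.
Only ${\rm Re}\, \Omega$ contributes to the last two terms.
The last one is zero because $\bar\tau$ and $y$ have opposite types.
In the third we may replace $p_0$ and $(E_+V)^\perp$ by their $(1,0)$-parts,
$u_1/\sqrt2$ and $\frac17 (E_+V, \bar\eta) \eta + (E_+V, u_3) \bar u_3$.
Using (\ref{eq:14}), and conjugating in the case $y = \bar u_3$, we get
\[
(DV,\eta) = (V + HV, \eta) - 2 (E_+ V, u_3), \qquad
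(DV,u_3) = (V - HV, u_3) - \tfrac27 (E_- V, \eta).
\]
Now $(ZV, gy) = Z(V,gy) - (V, gZy)$, and modulo tangent vectors of the cone,
\[
H \eta \equiv -\tfrac{15}{7} \eta, \qquad E_+ u_3 \equiv \tfrac37 \eta, \qquad
H u_3 = -3 u_3, \qquad E_- \eta = 3 u_3 .
\]
Therefore $(DV,\eta) = (H+4) \beta - 2 E_+ \alpha$ and
$-7 (DV,u_3) = (7H+8) \alpha + 2 E_- \beta$.
\end{proof}

\begin{lemma} \label{lem:upper}
We have $\dim_\R \ker D \leq 34$.
\end{lemma}

\begin{proof}
Let $V \in \ker D$. The eigenvalues of $H$ are integers, so $7H+8$ is injective
and $\beta$ determines $\alpha$.
Apply $E_+$ to the second equation of Lemma \ref{lem:system}.
By $E_+ H = (H-2) E_+$ and the first equation,
$(7H-6)(H+4) \beta + 4 E_+ E_- \beta = 0$.
In terms of the Casimir operator $C = H^2 - 2H + 4 E_+ E_-$, this is
\[
\left( C + 6 (H+2)^2 \right) \beta = 48 \beta .
\]
The integer solutions of $n(n+2) + 6(k+2)^2 = 48$ with $n \geq 0$ are
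$(n,k) = (6,-2)$, $(4,0)$ and $(4,-4)$.
By Lemma \ref{lem:PW}, $\beta$ lies in a space of complex dimension
$7+5+5 = 17$.
\end{proof}

\subsection{A family of deformations of $A_3$}

Let $\mathcal{S}$ be the space of functions $s$ on $\SU(2)$ with $Hs = 4s$ and
$E_+ s = 0$. It has complex dimension 5 by Lemma \ref{lem:PW}.
Given $\xi \in \g$ and $s \in \mathcal{S}$, put $f_k (g) = e^{\xi} g u_k$ and
\begin{align} \label{eq:family}
h = f_1 - \frac{(f_1, \bar f_0)}{|f_0|^2} f_0, \qquad
q = \frac{f_0}{|f_0|^2}, \qquad
w = h + s \bar q, \qquad
\iota_{\xi,s} = \frac{w + \bar w}{|w + \bar w|} .
\end{align}
For $(\xi,s) = (0,0)$ we have $w = g u_1$ and $\iota_{0,0}(g) = g p_0$.
Hence, for $(\xi,s)$ near $(0,0)$, the maps
$\iota_{\xi,s} : \SU(2) \rightarrow S^7$ form a smooth family of embeddings.

\begin{proposition} \label{prop:associative}
These embeddings are associative.
\end{proposition}

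\begin{proof}
Since $e^\xi g$ preserves $(\cdot,\cdot)$ and $\g$, Lemma \ref{lem:frame} shows
that $(f_0,f_0) = 0$ and $f_0 \wedge f_1, f_0 \wedge f_2 \in \g$.
The functions $f_k$ satisfy (\ref{eq:rep}), and
$E_- \bar f_0 = 0$ and $E_- \bar s = 0$ by (\ref{eq:conj}).
At each point, the space $\Lambda_{f_0}$ of Lemma \ref{lem:Cayley} contains the
following vectors.
\begin{itemize}
\item $\bar q$ and $E_- \bar q$, which are multiples of $\bar f_0$.
\item $h$ and $E_- h$. Indeed, both are combinations of $f_0,f_1,f_2$, and
applying $E_-$ to $(h, \bar f_0) = 0$ gives $(E_- h, \bar f_0) = 0$.
\item $E_- \bar h$, because $E_+ h$ is a multiple of $f_0$.
\item $E_- q$, which equals $\sqrt3\, h / |f_0|^2$.
\end{itemize}
So, with $X = w + \bar w$, it contains $w$ and
\[
E_- X = E_- h + (E_- s) \bar q + s E_- \bar q + E_- \bar h + \bar s E_- q .
\]
The complexified tangent space of the cone at $X$ is spanned by
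$X$, $HX$, $E_- X$ and $E_+ X = - \overline{E_- X}$.
From $Hh = h$, $H \bar q = -3 \bar q$ and $Hs = 4s$ we get $HX = w - \bar w$.
Thus this space is spanned by $w$, $E_- X$ and their conjugates,
and Lemma \ref{lem:Cayley} applies.
\end{proof}

Let $V_{\xi,s}$ be the normal part of
$\frac{d}{dt} \iota_{t\xi,ts} |_{t=0}$. It depends $\R$-linearly on $(\xi,s)$.
By Lemma \ref{lem:frame} and conjugation, $\g$ contains
$\bar u_0 \wedge \bar u_1$ and $\bar u_0 \wedge u_3$.
These are killed by $E_-$ and have weights $-4$ and $-6$, so they generate
irreducible complex $\SU(2)$-submodules $\m_5, \m_7 \subset \g$ of dimensions
5 and 7.

\begin{lemma} \label{lem:lower}
The map $(\xi,s) \mapsto V_{\xi,s}$ is injective on
$\m_5 \oplus \m_7 \oplus \mathcal{S}$.
\end{lemma}

\begin{proof}
By (\ref{eq:family}), $\sqrt2\, V_{\xi,s}$ is the normal part of
$\dot w + \overline{\dot w}$, where
\[
\dot w = \xi g u_1 + \lambda\, g u_0 + s\, g \bar u_0
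\]
and $\lambda$ is a function which is zero if $\xi = 0$. Hence
\[
\sqrt2\, \alpha = P_\xi + \overline{Q_\xi}, \qquad \mbox{where} \quad
P_\xi = (\xi g u_1, g u_3), \quad Q_\xi = (\xi g u_1, g \bar u_3).
\]
Suppose that $V_{\xi,s} = 0$. The functions $P_\xi$ and $\overline{Q_\xi}$ have
the distinct $H$-eigenvalues $-2$ and $-4$, so both vanish.
The elements $\zeta \in \m_5 \oplus \m_7$ with $P_\zeta = Q_\zeta = 0$ form a
complex $\SU(2)$-submodule. It contains neither summand:
\begin{itemize}
\item The weight 2 space of $\m_5 \subset
\Lambda^2\, {\rm span} \{ \bar u_k \}$ is spanned by
$\zeta = \bar u_1 \wedge \bar u_3$, and $P_\zeta (1) = 1$.
\item The module $\m_7$ contains
$\zeta = E_+ (\bar u_0 \wedge u_3)
= \sqrt3 (\bar u_0 \wedge u_2 - \bar u_1 \wedge u_3)$,
and $Q_\zeta (1) = -\sqrt3$.
\end{itemize}
As the summands are irreducible and not isomorphic, this submodule is zero.
So $\xi = 0$. Then $\beta = \sqrt2\, \bar s$, and $s = 0$.
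\end{proof}

Both theorems now follow by comparing dimensions.

\begin{proof}[Proof of Theorems \ref{thm:second} and \ref{thm:family}]
By Proposition \ref{prop:associative} and Lemma \ref{lem:family implies},
each $V_{\xi,s}$ lies in $\ker D$ and is unobstructed to second order.
The space $\m_5 \oplus \m_7 \oplus \mathcal{S}$ has real dimension
$2(5+7+5) = 34$. By Lemmas \ref{lem:lower} and \ref{lem:upper},
the map $(\xi,s) \mapsto V_{\xi,s}$ is an isomorphism from it onto $\ker D$.
\end{proof}

\begin{remark}
The family contains every associative submanifold which is close to $A_3$ in
$C^{1,\theta}$, where $0 < \theta < 1$.
To see this, let $\pi$ be a projection of $C^{0,\theta}(A_3,\nu)$ onto the
image of the elliptic operator $D$.
By the implicit function theorem, the zeros of $\pi \circ F$ near $0$ in
$C^{1,\theta}(A_3,\nu)$ form a 34-dimensional manifold.
Our family, written as normal graphs, immerses a 34-dimensional ball in this
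manifold, and so covers a neighborhood of $0$.
Thus the moduli space is a smooth 34-manifold near $A_3$.
\end{remark}

\section*{Appendix}
\appendix

\section{Functions on $\SU(2)$} \label{sec:app}

We use the basis
\[
H = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}, \qquad
E_+ = \begin{pmatrix} 0 & 1 \\ 0 & 0 \end{pmatrix}, \qquad
E_- = \begin{pmatrix} 0 & 0 \\ 1 & 0 \end{pmatrix}
\]
of $\mathfrak{su}(2) \otimes \C$, for which $[H,E_\pm] = \pm 2 E_\pm$ and
$[E_+,E_-] = H$. Conjugation with respect to $\mathfrak{su}(2)$ sends $H$ to
$-H$ and $E_\pm$ to $-E_\mp$, which gives (\ref{eq:conj}).
The irreducible representation of dimension $n+1$ has weights
$-n, -n+2, \dots, n$, and $C = H^2 - 2H + 4 E_+ E_-$ acts on it as $n(n+2)$.
Let $\mathcal{F}_{n,k}$ be the space of its matrix coefficients
$g \mapsto \ell(gv)$, with $\ell$ a linear form and $v$ of weight $k$.
The Peter--Weyl theorem takes the following form.

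\begin{lemma} \label{lem:PW}
The space $L^2(\SU(2),\C)$ is the orthogonal sum of the $\mathcal{F}_{n,k}$,
where $n \geq 0$ and $k = -n, -n+2, \dots, n$.
Each $\mathcal{F}_{n,k}$ has complex dimension $n+1$, and on it $H = k$ and
$C = n(n+2)$. The operator $E_+$ maps $\mathcal{F}_{n,k}$ isomorphically onto
$\mathcal{F}_{n,k+2}$ if $k < n$, and kills $\mathcal{F}_{n,n}$.
\end{lemma}

\end{document}
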